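\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\nil}{\langle\rangle}
\newcommand{\ol}{\overline}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\LLPO}{\mathrm{LLPO}}
\newcommand{\WLEM}{\mathrm{WLEM}}
\newcommand{\UCT}{\mathrm{UCT}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AC}{\mathrm{AC}_{\N,2}}
\newcommand{\FAN}{\mathrm{FAN}}
\newcommand{\FANm}{\mathrm{FAN}^{\mathrm m}}

\title{Weak K\H{o}nig's lemma and the fan theorem\\ via locators}
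\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In Bishop-style mathematics, weak K\H{o}nig's lemma is known to imply
  the decidable fan theorem and the uniform continuity theorem.  We
  show that it implies the fan theorem for $\Pi^0_1$ bars, and even for
  $\Sigma^0_2$ bars.  The proof equips a bar with a structure analogous
  to Booij's locators for real numbers, and searches through the
  answers of this structure, which are decidable although the bar is
  not.  The result is sharp in two ways: over $\IZF$ it fails without
  countable choice, and it fails for $\Pi^0_2$ bars even with dependent
  choice and weak excluded middle.  We also show that the fan theorem
  for $\Pi^0_1$ bars is strictly stronger than its restriction to bars
  closed under extension.
\end{abstract}

\section{Introduction}

Classically, weak K\H{o}nig's lemma ($\WKL$) and the fan theorem are
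contrapositives of each other.  Constructively they differ, and the fan
theorem splits into a hierarchy according to the complexity of the bar.
With countable choice we have
\[
  \FAN(\Pi^0_1)\;\Rightarrow\;\FANm(\Pi^0_1)\;\Rightarrow\;\UCT
  \;\Rightarrow\;\FAN(c)\;\Rightarrow\;\FAN(\text{decidable}).
\]
Here $\FANm$ is the restriction to monotone bars, $\FAN(c)$ is Berger's
fan theorem for $c$-bars~\cite{berger06}, and $\UCT$ says that
pointwise continuous functions $[0,1]\to\R$ are uniformly
continuous~\cite{diener:crm,fujiwara:kawai,lubarsky:diener}.

How much of this hierarchy follows from $\WKL$?
Ishihara~\cite{ishihara90,ishihara06} derived the decidable fan
theorem, and Berger~\cite{berger12} the fan theorem for $c$-bars.
Diener~\cite{diener13} derived $\UCT$, and Hendtlass~\cite{hendtlass}
gave a direct proof of this.  To our knowledge the question has remained
open above $\UCT$.  The obstacle is easy to describe.  With $\WKL$ one
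can find a point at which a function behaves badly if it does so
anywhere, and then evaluate the function there.  For a $\Pi^0_1$ bar one
can similarly find a worst node of each length, but there is no way to
test whether this node is in the bar.

\medskip

We get around this with a structure resembling the locators of
Booij~\cite{booij}.  A Dedekind real
$x$ has the property that $q<x$ or $x<r$ for all rationals $q<r$, and a
\emph{locator} for $x$ is a function that picks one of the two
alternatives.  The inequalities remain undecidable, but the answers of
the locator are decidable.  Properties of $x$ constrain these answers,
so a search through them produces bounds for $x$.  We define a locator
for a bar to be a function that picks a worst node of each length.  We
never ask whether these nodes are in the bar.  We only ask where in the
binary tree they lie, and this turns out to be enough.

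We obtain the following results.
\begin{enumerate}
\item $\WKL$ and countable binary choice imply that every monotone bar
  with a locator is uniform, whatever its complexity
  (Theorem~\ref{thm:locator}).  Hence they imply $\FAN(\Sigma^0_2)$, and
  with it the whole hierarchy above (Theorem~\ref{thm:main}).
\item Countable choice cannot be dropped: $\IZF+\WKL$ does not prove
  $\FANm(\Pi^0_1)$ (Theorem~\ref{thm:nochoice}).  It can be dropped from
  the theorem of Diener and Hendtlass for functions that lift to
  locators (Theorem~\ref{thm:uct}).
\item The class $\Sigma^0_2$ is optimal in the arithmetical hierarchy:
  $\IZF$ with dependent choice and $\WKL$ does not prove
  $\FANm(\Pi^0_2)$, even with weak excluded middle
  (Theorem~\ref{thm:pitwo}).
\item $\FANm(\Pi^0_1)$ does not imply $\FAN(\Pi^0_1)$, even with
  dependent choice (Theorem~\ref{thm:monotone}).  So the conclusion in
  item~1 is strictly stronger than the earlier ones.
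\end{enumerate}
The last item also resolves a point raised by Lubarsky and
Diener~\cite[Section~1]{lubarsky:diener}, who observe that there seems
to be no way to replace a $\Pi^0_1$ bar by a monotone one.

\medskip

Section~\ref{sec:prelim} fixes the setting.  In
Section~\ref{sec:locators} we define locators for bars and prove the
positive results.  In Section~\ref{sec:models} we construct three sheaf
models, which give the negative results.

\section{Preliminaries}\label{sec:prelim}

Except when constructing models, we reason in intuitionistic
higher-order logic with unique choice.  These arguments are valid in any
topos with natural numbers, in $\IZF$, and in the type theory
of~\cite{booij} with $\exists$ and $\lor$ truncated.  Any further use of
choice is stated.  We write $\DC$ for dependent choice.  The principle
$\AC$ says that if $P(n)\lor Q(n)$ for all $n\in\N$, then there exists a
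function picking a true disjunct for each $n$.

\subsection{Bars}

A \emph{node} is an element of the set $2^*$ of finite binary sequences.
We write $\nil$ for the empty node, $|u|$ for the length of $u$, $2^n$
for the set of nodes of length $n$, and $u\pre v$ when $u$ is a prefix
of $v$.  The prefix of $\alpha\in2^\N$ of length $n$ is $\ol\alpha n$,
and $\hat u\in2^\N$ is $u$ followed by zeros.  By unique choice,
decidable sets are the same as functions into $2$.

\begin{definition}
  A set $B\subseteq2^*$ is a \emph{bar} if
  $\forall\alpha\,\exists n.\ \ol\alpha n\in B$.  It is \emph{uniform}
  if $\exists N\,\forall\alpha\,\exists n\le N.\ \ol\alpha n\in B$, and
  \emph{monotone} if it is closed under extension.  It is $\Pi^0_1$,
  $\Sigma^0_2$ or $\Pi^0_2$ if, for some function $a$ into $2$, the
  statement $u\in B$ is equivalent to
  \[
    \forall s.\,a(u,s)=1,\qquad
    \exists j\,\forall s.\,a(u,j,s)=1\qquad\text{or}\qquad
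    \forall j\,\exists s.\,a(u,j,s)=1,
  \]
  respectively.  $\FAN(\Gamma)$ says that every bar in the class
  $\Gamma$ is uniform, and $\FANm(\Gamma)$ says this of monotone bars.
\end{definition}

A monotone set $B$ is uniform iff $2^N\subseteq B$ for some $N$.

\subsection{Weak K\H{o}nig's lemma}

A \emph{tree} is a decidable set of nodes closed under prefixes.  The
principle $\WKL$ says that a tree with nodes of every length has an
infinite path.  Under countable choice it is equivalent to the lesser
limited principle of omniscience, $\LLPO$~\cite{ishihara90}.

The next two lemmas are standard in substance.  The first is a parallel
form of the method of finding a worst point used
in~\cite{berger12,diener13,hendtlass}.

\begin{lemma}\label{lem:select}
  Assume $\WKL$.  Let $C_k\subseteq\N$ be decidable sets and let
  $\gamma_{k,n}\in2^\N$, for $k,n\in\N$.  There exists a sequence of
  points $\alpha_k\in2^\N$ such that $\alpha_k=\gamma_{k,n}$ whenever
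  $n$ is the least element of $C_k$.
\end{lemma}
\begin{proof}
  Fix a pairing bijection $\langle\cdot,\cdot\rangle$.  Consider the
  nodes $t$ such that $t(\langle k,i\rangle)=\gamma_{k,n}(i)$ whenever
  $\langle k,i\rangle<|t|$ and $C_k$ has a least element $n<|t|$.  They
  form a tree.  It has nodes of every length, because each position is
  subject to at most one condition.  Given a path $\beta$, put
  $\alpha_k(i)=\beta(\langle k,i\rangle)$.
\end{proof}

\begin{lemma}\label{lem:disj}
  Assume $\WKL$.  For decidable predicates $P_0,\dots,P_r$ on $\N$,
  \[
    \exists j\le r\,\forall s.\,P_j(s)\iff
    \forall s\,\exists j\le r\,\forall s'\le s.\,P_j(s').
  \]
\end{lemma}
\begin{proof}
  Assume the right-hand side.  Consider the nodes $t$ that are a prefix
  of $0^j111\ldots$ for some $j\le r$ with $\forall s'\le|t|.\,P_j(s')$.
  They form a tree with nodes of every length.  The first $r+1$ bits of
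  a path determine $j$, and this $j$ satisfies $\forall s.\,P_j(s)$.
  The converse is immediate.
\end{proof}

\subsection{Sheaf models}\label{sec:sheaves}

Models are constructed in ZFC.  They are toposes of sheaves on a site,
whose objects we call \emph{stages}, and we use the Kripke--Joyal
forcing relation $\Vdash$~\cite[Section~VI.7]{maclane:moerdijk}.  A
stage forces $\forall n\in\N.\,\varphi(n)$ iff it forces each instance,
and it forces $\exists n\in\N.\,\varphi(n)$ iff it is covered by stages
that each force some instance.  For a sheaf $X$, the exponential $X^\N$
is the product of countably many copies of $X$.

Every such topos carries an interpretation of $\IZF$ in which sentences
of higher-order arithmetic keep their meaning~\cite{fourman}.  The
cumulative hierarchy is built from sheaves, so the interpretation
satisfies $\DC$ if dependent choice holds for all sheaves over every
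stage.  To show that a fan theorem is unprovable it is therefore enough
to give a set $B$ of the right form such that the terminal stage forces
$B$ to be a bar, but does not force it to be uniform.

\section{Locators for bars}\label{sec:locators}

We begin with a sketch of the main proof.  Let $B$ be a monotone bar,
and suppose we have nodes $w_n$ of length $n$ such that $B$ is uniform
as soon as a single $w_n$ is in $B$.  Classically we would take a
cluster point $\alpha$ of the $w_n$.  Some $\ol\alpha m$ is in $B$ and
is a prefix of some $w_n$, which finishes the proof.  Finding a cluster
point requires knowing which nodes are prefixes of some $w_n$, and this
is beyond $\WKL$.  But the bar lets us answer that question up to an
error that does not matter: whenever we wrongly answer ``no'', the bar
is uniform.  We tabulate these answers and use $\WKL$ to follow them.
Either we meet an error, or the path does the work of a cluster point.

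Locators are defined in Section~\ref{sec:def} and constructed in
Section~\ref{sec:construct}.  Section~\ref{sec:visits} carries out the
sketch, and Section~\ref{sec:bounds} derives the fan theorems.  In
Section~\ref{sec:lift} we give a variant that needs no choice.

\subsection{Definition}\label{sec:def}

\begin{definition}
  A \emph{probe} is a sequence $w$ of nodes with $|w_n|=n$.  A
  \emph{locator} for a set $B\subseteq2^*$ is a probe $w$ such that, for
  all $n$,
  \[
    w_n\in B\implies 2^n\subseteq B.
  \]
\end{definition}

As for real numbers, a locator is structure, and a set can have many
different locators.  The underlying property, that each level contains
such a node, is a finite instance of the drinker principle.

\begin{example}
  A decidable set has a locator: let $w_n$ be the leftmost node of
  length $n$ outside the set if there is one, and $0^n$ otherwise.
\end{example}

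\subsection{Locators for $\Pi^0_1$ sets}\label{sec:construct}

\begin{lemma}\label{lem:haslocator}
  Assume $\WKL$.  For every $\Pi^0_1$ set $B$ there exists a locator.
\end{lemma}
\begin{proof}
  Let $u\in B\iff\forall s.\,a(u,s)=1$.  For each $k$ enumerate
  $2^k\times\N$, and call a pair $(u,s)$ a \emph{failure} if $a(u,s)=0$.
  Lemma~\ref{lem:select} gives points $\alpha_k$ such that
  $\alpha_k=\hat u$ whenever $(u,s)$ is the first failure in
  $2^k\times\N$.  Put $w_k=\ol{\alpha_k}k$ and suppose $w_k\in B$.  If
  there were a failure in $2^k\times\N$, the first one would show that
  $w_k\notin B$.  So $a(u,s)=1$ for all $(u,s)\in2^k\times\N$.
\end{proof}

\subsection{Visited nodes}\label{sec:visits}

Throughout this subsection we assume $\WKL$, and fix a monotone bar $B$
and a probe $w$.  A node $u$ is \emph{visited} if $u\pre w_n$ for some
$n$.  The relation $u\pre w_n$ is decidable, regardless of what $B$ is.

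\begin{lemma}\label{lem:visit}
  Let $C\subseteq\N$ be decidable, let $u$ be a node, and let $V$ be the
  statement $\exists n\in C.\ u\pre w_n$.  Then
  \[
    V\ \lor\ (V\Rightarrow\exists n\in C.\ w_n\in B).
  \]
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:select} there exists $\alpha$ such that
  $\alpha=\hat w_n$ whenever $n$ is the least element of $C$ with
  $u\pre w_n$.  Take $m$ with $\ol\alpha m\in B$, and search for $n<m$
  in $C$ with $u\pre w_n$.  If the search succeeds, $V$ holds.
  Otherwise assume $V$, and let $n$ be its least witness.  Then
  $n\ge m$, so $\ol\alpha m\pre w_n$, and $w_n\in B$ by monotonicity.
\end{proof}

The disjunction in this lemma is only a property, and its two cases can
overlap.  We need it as structure.

\begin{definition}
  Let $A$ be a proposition.  A \emph{table} for $w$ relative to $A$ is a
  decidable set $T$ of nodes such that
  \begin{enumerate}
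  \item every node in $T$ is visited, and
  \item if a node outside $T$ is visited, then $A$ holds.
  \end{enumerate}
\end{definition}

Treating the goal $A$ as though it were falsity is the device behind
Friedman's translation~\cite{friedman}.

\begin{lemma}\label{lem:table}
  Suppose that $w_n\in B$ implies $A$ for every $n$, and that there
  exists a table for $w$ relative to $A$.  Then $A$ holds.
\end{lemma}
\begin{proof}
  Let $T$ be a table.  Call $n$ an \emph{error} if some prefix of $w_n$
  is outside $T$.  This is decidable, and if there is an error then $A$
  holds.  Define a tree
  \[
    T'=\{\,u\mid\text{for all $v\pre u$, either $v\in T$ or some
      $n\le|v|$ is an error}\,\}.
  \]
  We claim that $T'$ has a node of each length $L$.  If $0$ is an error,
  every node is in $T'$.  Otherwise let $j\le L$ be greatest such that
  no $n\le j$ is an error, and consider $w_j0^{L-j}$.  Its prefixes of
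  length at most $j$ are in $T$.  If it has longer prefixes, then $j+1$
  is an error.  So it lies in $T'$.

  Take a path $\alpha$ through $T'$, and $m$ with $\ol\alpha m\in B$.
  By the definition of $T'$, either there is an error or
  $\ol\alpha m\in T$.  In the first case $A$ holds.  In the second,
  $\ol\alpha m\pre w_n$ for some $n$.  Then $w_n\in B$, and again $A$
  holds.
\end{proof}

\subsection{Uniform bounds}\label{sec:bounds}

\begin{theorem}\label{thm:locator}
  Assume $\WKL$ and $\AC$.  Every monotone bar with a locator is
  uniform.
\end{theorem}
\begin{proof}
  Let $w$ be a locator for the monotone bar $B$, and let $A$ say that
  $B$ is uniform.  Then $w_n\in B$ implies $A$.  By
  Lemma~\ref{lem:visit} with $C=\N$, for every node $u$, either $u$ is
  visited, or $A$ holds if $u$ is visited.  Use $\AC$ to pick a disjunct
  for each $u$.  The nodes for which the first is picked form a table,
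  so Lemma~\ref{lem:table} applies.
\end{proof}

\begin{theorem}\label{thm:main}
  $\WKL$ and $\AC$ imply $\FAN(\Sigma^0_2)$, and in particular
  $\FAN(\Pi^0_1)$.
\end{theorem}
\begin{proof}
  Let $B$ be a bar with $u\in B\iff\exists j\,\forall s.\,a(u,j,s)=1$.
  Put
  \[
    B'=\{\,u\mid\exists v\pre u\ \exists j\le|u|\ \forall s.\
    a(v,j,s)=1\,\}.
  \]
  This is a monotone bar, and it is $\Pi^0_1$ by Lemma~\ref{lem:disj}.
  By Lemma~\ref{lem:haslocator} and Theorem~\ref{thm:locator} it is
  uniform.  Every node in $B'$ has a prefix in $B$, so $B$ is uniform.
\end{proof}

Diener and Loeb~\cite{diener:loeb} showed that the $\Pi^0_1$ fan theorem
is equivalent to the conclusion of the following corollary.

\begin{corollary}
  In Bishop-style mathematics, $\LLPO$ implies that every equicontinuous
  sequence of functions $[0,1]\to\R$ is uniformly equicontinuous.
\end{corollary}

\subsection{Functions that lift to locators}\label{sec:lift}

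Choice was used only to obtain the table.  When the probe comes with a
decidable test, there is a canonical table and unique choice suffices.

\begin{lemma}\label{lem:unique}
  Assume $\WKL$.  Let $B$ be a monotone bar, $w$ a probe, and
  $C\subseteq\N$ a decidable set with $w_n\notin B$ for all $n\in C$.
  Then there exists $n\notin C$.
\end{lemma}
\begin{proof}
  Let $A$ be the conclusion, so that $w_n\in B$ implies $A$.  No
  $n\in C$ has $w_n\in B$, so Lemma~\ref{lem:visit} shows that
  $T=\{u\mid\exists n\in C.\ u\pre w_n\}$ is decidable.  If $u\notin T$
  and $u\pre w_n$, then $n\notin C$.  Thus $T$ is a table relative to
  $A$, and Lemma~\ref{lem:table} applies.
\end{proof}

Let $\R$ denote the Dedekind reals.  A function $f$ \emph{lifts to
locators} if it is equipped with a map sending locators for $x$ to
locators for $f(x)$.  We use that locators can be constructed for
rationals, for differences and absolute values of reals with locators,
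and for limits of rational sequences with a modulus of
convergence~\cite[Sections~3.3, 3.7 and~3.8]{booij}.

\begin{theorem}\label{thm:uct}
  Assume $\WKL$.  Every pointwise continuous $f:[0,1]\to\R$ that lifts
  to locators is uniformly continuous.
\end{theorem}
\begin{proof}
  Fix a rational $\varepsilon>0$.  Put
  $x_\alpha=\sum_i\alpha(i)2^{-i-1}$ and
  $g(\alpha,\beta)=|f(x_\alpha)-f(x_\beta)|$.  We have a locator for
  $g(\alpha,\beta)$ as a function of $\alpha$ and $\beta$.  By pointwise
  continuity,
  \[
    B=\{\,u\mid g(\alpha,\beta)\le\varepsilon
    \text{ for all $\alpha,\beta$ extending $u$}\,\}
  \]
  is a monotone bar.

  Call $(u,a,b)\in2^k\times2^*\times2^*$ \emph{flagged} if the locator
  for $g(u\hat a,u\hat b)$, applied to $2\varepsilon<3\varepsilon$,
  answers $2\varepsilon<g(u\hat a,u\hat b)$.  Code such a triple by $u$
  followed by the interleaving of $\hat a$ and $\hat b$.
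  Lemma~\ref{lem:select} then gives a probe $w$, and points
  $\alpha_k,\beta_k$ extending $w_k$, such that
  $(\alpha_k,\beta_k)=(u\hat a,u\hat b)$ whenever $(u,a,b)$ is the first
  flagged triple with $|u|=k$.

  Let $C$ be the set of $k$ for which the locator for
  $g(\alpha_k,\beta_k)$, applied to $\varepsilon<2\varepsilon$, answers
  $\varepsilon<g(\alpha_k,\beta_k)$.  For such $k$ we have
  $w_k\notin B$.  By Lemma~\ref{lem:unique} there exists $k\notin C$.
  Then $g(\alpha_k,\beta_k)<2\varepsilon$, so no triple with $|u|=k$ is
  flagged, and $g(u\hat a,u\hat b)<3\varepsilon$ for all these triples.
  By pointwise continuity, $f$ varies by at most $3\varepsilon$ on each
  interval $[i2^{-k},(i+1)2^{-k}]$.  Hence $|f(x)-f(y)|\le6\varepsilon$
  when $|x-y|<2^{-k}$, first for rational $x,y$ and then by continuity
  for all $x,y\in[0,1]$.
\end{proof}

\section{Some sheaf models}\label{sec:models}

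Sheaves on a topological space satisfy the full fan
theorem~\cite{fourman:hyland}, so we need other sites.  In each of our
models a set $B$ is made into a bar by covers that discard a part of the
stage.  The work is to show that enough remains to keep $B$ from being
uniform.  Section~\ref{sec:nochoice} gives a model without countable
choice.  Section~\ref{sec:small} gives a general construction of models
of $\DC$, which we apply in Sections~\ref{sec:pitwo}
and~\ref{sec:monotone}.

\subsection{Without countable choice}\label{sec:nochoice}

\begin{theorem}\label{thm:nochoice}
  $\IZF+\WKL$ does not prove $\FANm(\Pi^0_1)$.
\end{theorem}

We obtain $\WKL$ from surjections of compact spaces, as in condensed
sets~\cite{scholze}.  The use of bounded sequences recalls Lubarsky's
model for the failure of BD-$\N$~\cite{lubarsky:bdn}.

Let $D_N$ be the compact space of sequences of nodes of length at most
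$N$, with the product topology.  Let $D=\bigcup_ND_N$, where a subset of
$D$ is closed if its intersection with every $D_N$ is closed.

\begin{definition}
  A \emph{stage} is a set $X$ with a map $p:X\to D$ and a compact
  metrizable topology on each level $X_N=p^{-1}(D_N)$, such that $X_N$
  is a subspace of $X_{N+1}$ and $p$ is continuous on each level.  A map
  on $X$ is \emph{continuous} if it is so on each level.  Morphisms are
  continuous maps over $D$.  The Grothendieck topology is generated by
  the following families.
  \begin{enumerate}
  \item[(a)] Finite jointly surjective families, including the empty
    family on the empty stage.
  \item[(b)] For each continuous $\alpha:X\to2^\N$, the inclusions of
    the closed substages
    \[
      X^m=\{\,x\mid\text{$\ol{\alpha(x)}m$ is not a prefix of any term
        of $p(x)$}\,\},\qquad m\in\N.
    \]
  \end{enumerate}
\end{definition}

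This category is essentially small, has terminal object $D$, and has
pullbacks computed levelwise.  Both kinds of family are stable under
pullback, so it suffices to check the sheaf condition on
them~\cite[Section~C2.1]{johnstone:elephant}.  In~(b) we have
$X_N\subseteq X^{N+1}$.  Thus both kinds are jointly surjective, and
hence so is every covering sieve.

Continuous maps into $2$ form a sheaf.  For~(a) this is because a
continuous surjection of compact Hausdorff spaces is a quotient map, and
for~(b) it is because $X_N\subseteq X^{N+1}$.  By~(a) this sheaf is the
constant sheaf $2$.  So for a countable set $I$, the elements of $2^I$
at stage $X$ are the continuous maps $X\to2^I$, and equations between
their bits are forced iff they hold at every point.  In particular the
continuous maps $d\mapsto[u\not\pre d(s)]$ on $D$ define a monotone
$\Pi^0_1$ set
\[
  B=\{\,u\mid\forall s.\ u\not\pre d(s)\,\}.
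\]

\begin{lemma}\label{lem:wklbar}
  In this model $\WKL$ holds and $B$ is a bar.
\end{lemma}
\begin{proof}
  Suppose that $X$ forces $T:X\to2^{2^*}$ to be a tree with nodes of
  every length.  Covers are jointly surjective, so each $T(x)$ is such a
  tree.  The pairs $(x,\alpha)$ with $\alpha$ a path through $T(x)$ form
  a stage, whose levels are closed in $X_N\times2^\N$.  It maps onto $X$
  by K\H{o}nig's lemma, and it forces $\alpha$ to be a path.  This
  proves $\WKL$.  For any $\alpha$ at stage $X$, the stage $X^m$ forces
  $\ol\alpha m\in B$, so $B$ is a bar by~(b).
\end{proof}

For a finite sequence $\sigma$ of nodes and a node $v$, let
$D(\sigma,v)$ be the subspace of those $d\in D$ that begin with $\sigma$
and whose later terms either equal $\nil$ or extend $v$.  Write
$\hat\sigma$ for $\sigma$ followed by $\nil,\nil,\ldots$.  Every nonempty
open subset of $D(\sigma,v)$ contains $\hat\tau$ for some $\tau$
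extending $\sigma$, because the truncations of a point of $D_N$ converge
to it within $D_N$.

\begin{definition}
  A stage $X$ is \emph{thick} if $p(X)$ contains a nonempty open subset
  of some $D(\sigma,v)$.
\end{definition}

\begin{lemma}\label{lem:thick}
  Every covering sieve on a thick stage contains a morphism with thick
  domain.
\end{lemma}
\begin{proof}
  Let $X$ be thick, with $O\subseteq p(X)$ nonempty and open in
  $D(\sigma,v)$.  We first treat the generating families.

  The image in $D$ of any stage is closed, since its levels are compact.
  So a family of kind~(a) covers $O$ by finitely many closed sets, and
  one of them contains a nonempty open subset of $O$.

  For~(b), partition $X$ according to the first $|v|+1$ bits of
  $\alpha$.  By the previous paragraph we may shrink $O$ so that
  $O\subseteq p(X')$, where $X'$ is the piece on which these bits form a
  fixed node $a$.  Choose $v'\in\{v0,v1\}$ different from $a$.  Choose
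  $\hat\tau\in O$ with $\tau$ extending $\sigma$, and choose $m$ greater
  than $|v|$ and than the length of every term of $\tau$.  Then
  $D(\tau,v')\subseteq D(\sigma,v)$, and $O'=O\cap D(\tau,v')$ is
  nonempty and open in $D(\tau,v')$.  Let $x\in X'$ with $p(x)\in O'$.
  Each term of $p(x)$ either has length less than $m$ or extends $v'$,
  whereas $\ol{\alpha(x)}m$ extends $a$.  So $x\in X^m$.  Thus
  $O'\subseteq p(X^m)$, and $X^m$ is thick.

  Now consider the sieves whose pullback to any thick stage contains a
  morphism with thick domain.  They include the maximal sieves, are
  stable under pullback, and satisfy the transitivity axiom, so they
  form a Grothendieck topology.  We have just shown that it contains the
  generating families.  Hence it contains every covering sieve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nochoice}]
  By Lemma~\ref{lem:wklbar} it remains to show that $D$ does not force
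  $B$ to be uniform.  Suppose it does.  Since $D$ is thick,
  Lemma~\ref{lem:thick} gives $N$ and a thick stage $X$ forcing
  $2^N\subseteq B$.  Then every term of every sequence in $p(X)$ has
  length less than $N$.  Let $O\subseteq p(X)$ be nonempty and open in
  $D(\sigma,v)$, and take $\hat\tau\in O$.  Replace the $s$-th term of
  $\hat\tau$ by $v0^N$.  As $s\to\infty$, the resulting sequences
  converge to $\hat\tau$ within a single level of $D(\sigma,v)$.  So one
  of them is in $O$, a contradiction.
\end{proof}

\begin{remark}
  By Lemma~\ref{lem:haslocator} there exists a locator for $B$ in this
  model.  What is missing is the table.
\end{remark}

\subsection{Covers up to small sets}\label{sec:small}

Let $E$ be a topological space and let
$\mu:\mathcal P(E)\to[0,\infty]$ be an outer measure.  A
\emph{partition} of a subspace is a countable family of disjoint,
nonempty, relatively clopen sets whose union is that subspace.

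\begin{definition}
  A \emph{stage} is a relatively clopen subset of $E\setminus Y$ for some
  $Y$ with $\mu(Y)<\infty$.  Stages are ordered by inclusion.  A sieve
  $S$ \emph{covers} a stage $P$ if for every $\varepsilon>0$ there is a
  set $Y$ with $\mu(Y)<\varepsilon$ such that $P\setminus Y$ has a
  partition into members of $S$.
\end{definition}

Stages are closed under finite intersections, relatively clopen subsets,
and removal of sets of finite measure.  Maximal sieves cover, and covers
restrict to smaller stages.  For transitivity, first remove a set of
measure less than $\varepsilon/2$, and then, to refine the $i$-th piece,
a set of measure less than $\varepsilon2^{-i-2}$.  So this is a
Grothendieck topology.  A partition of a stage generates a covering
sieve, and the empty sieve covers the empty stage.  Hence any family of
sections of a sheaf over the pieces of a partition can be glued.

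\begin{lemma}\label{lem:dc}
  The topos of sheaves on this site satisfies $\DC$.
\end{lemma}
\begin{proof}
  Let $X$ be a sheaf over $P$, let $x_0\in X(P)$, and suppose that
  $P\Vdash\forall x\,\exists y.\,\varphi(x,y)$.  Fix $\varepsilon>0$ and
  put $P_0=P$.  Given $x_i\in X(P_i)$, there is $Y_i$ with
  $\mu(Y_i)<\varepsilon2^{-i-2}$ such that $P_{i+1}=P_i\setminus Y_i$
  has a partition with a witness for $\exists y.\,\varphi(x_i,y)$ on
  each piece.  Glue these witnesses to $x_{i+1}\in X(P_{i+1})$.  On
  $P\setminus\bigcup_iY_i$ the $x_i$ form the required sequence, and
  $\mu(\bigcup_iY_i)<\varepsilon$.  So the stages carrying such a
  sequence cover $P$.
\end{proof}

Let $I$ be countable.  By gluing, a continuous map $P\to2^I$ defines an
element of $2^I$ at stage $P$.  We call such elements
\emph{represented}, and use the same name for the map and the element.

\begin{lemma}\label{lem:rep}
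  For any element of $2^I$ at a stage $P$, the stages on which it is
  represented cover $P$.  Suppose also that all nonempty stages have
  positive measure.  If $a$ is represented on $Q$, then
  $Q\Vdash a(i)=b$ iff $a(e)(i)=b$ for all $e\in Q$.
\end{lemma}
\begin{proof}
  Each bit is decided on the pieces of a partition after removing a set
  of arbitrarily small measure.  Choose these measures to have sum less
  than $\varepsilon$, and remove the union.  This proves the first
  claim.  For the second, the right-to-left direction holds by
  construction.  If $Q\Vdash a(i)=b$, then the stage
  $\{e\in Q\mid a(e)(i)\ne b\}$ forces falsity.  So it is covered by the
  empty sieve, has measure zero, and is empty.
\end{proof}

\subsection{$\Pi^0_2$ bars}\label{sec:pitwo}

Weak excluded middle ($\WLEM$) is the schema
$\neg\varphi\lor\neg\neg\varphi$.  It implies $\LLPO$, and so together
with $\DC$ it implies $\WKL$.

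\begin{theorem}\label{thm:pitwo}
  $\IZF+\DC+\WLEM$ does not prove $\FANm(\Pi^0_2)$.
\end{theorem}

Let $K=2^{2^*\times\N}$.  By Gleason~\cite{gleason}, there is a
continuous surjection $\pi:E\to K$ from a compact Hausdorff space in
which closures of open sets are open, such that no proper closed subset
of $E$ maps onto $K$.  If $U\subseteq E$ is nonempty and open, then
$\pi(U)$ contains the nonempty open set $K\setminus\pi(E\setminus U)$.

Say that a node $v$ is \emph{stuck} at $e\in E$ if $\pi(e)(v,s)=0$ for
all large $s$.  Let $T(e)$ be the set of prefixes of nodes stuck at $e$.
Any finite part of a point of $K$ can be completed so as to make any
prescribed set of nodes stuck, and no others.  Therefore:
\begin{enumerate}
\item[(i)] $G=\{e\mid T(e)=\emptyset\}$ is dense in $E$;
\item[(ii)] for each node $w$, the points $e$ for which $T(e)$ is the set
  of prefixes of $w$ are dense in $E$.
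\end{enumerate}
For continuous $\alpha:E\to2^\N$ and $n\in\N$, put
$Y(\alpha,n)=\{e\mid\ol{\alpha(e)}n\in T(e)\}$.  Define an outer measure
by
\[
  \mu(Y)=\inf\Bigl\{\,\sum_j2^{-n_j}\Bigm|
  Y\subseteq\bigcup_jY(\alpha_j,n_j)\,\Bigr\},
\]
where the families are finite or countable and $\inf\emptyset=\infty$.
We use the model of Section~\ref{sec:small} for $(E,\mu)$.

Sets of finite measure miss $G$.  So if $P$ is clopen in $E\setminus Y$
with $\mu(Y)<\infty$, then by~(i) the closure $\ol P$ is the closure of
an open set.  Hence $\ol P$ is clopen, $P=\ol P\setminus Y$, and
$G\cap\ol P\subseteq P$.  In particular every nonempty stage meets $G$
and has infinite measure.  Also, a continuous map $P\to2^\N$ extends to
$E$: for each bit, take the closure of the set on which it is $1$.

\begin{lemma}\label{lem:large}
  For every nonempty clopen $U\subseteq E$ and every $N$, the set
  $\{e\in U\mid T(e)\cap2^N\ne\emptyset\}$ has measure at least $1$.
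\end{lemma}
\begin{proof}
  Suppose it is covered by sets $Y(\alpha_j,n_j)$ with
  $\sum_j2^{-n_j}<1$.  Only finitely many $j$ have $n_j\le N$.  Shrink
  $U$ so that for each of them $\ol{\alpha_j(e)}n_j$ has a constant
  value $u_j$ on $U$.  Since $\sum_j2^{-n_j}<1$, some $w\in2^N$ extends
  no $u_j$.  By~(ii) take $e\in U$ for which $T(e)$ is the set of
  prefixes of $w$.  Then $e\notin Y(\alpha_j,n_j)$, by the choice of $w$
  if $n_j\le N$, and by length if $n_j>N$.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pitwo}]
  We have $\DC$ by Lemma~\ref{lem:dc}.  For $\WLEM$ we follow the usual
  argument for extremally disconnected spaces.  Let $\varphi$ be a
  formula at stage $P$.  Let $W$ be the closure of the union of the sets
  $\ol Q$ for $Q\subseteq P$ forcing $\varphi$, so that $W$ is clopen.
  No nonempty substage of $P\setminus W$ forces $\varphi$, so
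  $P\setminus W\Vdash\neg\varphi$.  If $Q'\subseteq P\cap W$ is a
  nonempty stage, then $\ol{Q'}$ meets some such $\ol Q$.  The
  intersection is open, so it contains a point of $G$, and this point
  lies in $Q\cap Q'$.  Thus $Q'$ does not force $\neg\varphi$.  Hence
  $P\cap W\Vdash\neg\neg\varphi$.

  Let $d$ be the element represented by $\pi$, and consider the monotone
  $\Pi^0_2$ set
  \[
    B=\{\,u\mid\forall v\sqsupseteq u\ \forall M\ \exists s\ge M.\
    d(v,s)=1\,\}.
  \]
  If $u\notin T(e)$ for all $e\in Q$, then $Q\Vdash u\in B$: given $v$
  and $M$, partition $Q$ by the least suitable $s$.  Conversely, if
  $Q\Vdash u\in B$, then for all $v\sqsupseteq u$ and $M$,
  Lemma~\ref{lem:rep} shows that the points $e\in Q$ with
  $\pi(e)(v,s)=0$ for all $s\ge M$ form a null set.  So
  $\{e\in Q\mid u\in T(e)\}$ is null.

  To see that $B$ is a bar, let $\alpha\in2^\N$ at a stage $P$.  By
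  Lemma~\ref{lem:rep} we may assume that it is represented, and we
  extend it to $E$.  Given $\varepsilon>0$, take $n$ with
  $2^{-n}<\varepsilon$.  Partition $P\setminus Y(\alpha,n)$ by the value
  of $\ol{\alpha(e)}n$.  Each piece forces $\ol\alpha n\in B$.

  Finally, suppose that $E$ forces $B$ to be uniform.  Then there are
  $N$, a set $Y$ with $\mu(Y)<1$, and a nonempty clopen $U$, such that
  $U\setminus Y\Vdash2^N\subseteq B$.  So
  $\{e\in U\mid T(e)\cap2^N\ne\emptyset\}$ lies in the union of $Y$ and
  a null set.  This contradicts Lemma~\ref{lem:large}.
\end{proof}

\subsection{Bars that are not monotone}\label{sec:monotone}

In Theorem~\ref{thm:main} we used $\WKL$ to replace a $\Pi^0_1$ bar by a
monotone one.  Some such assumption is needed.

\begin{theorem}\label{thm:monotone}
  $\IZF+\DC+\FANm(\Pi^0_1)$ does not prove $\FAN(\Pi^0_1)$.
\end{theorem}

Let $E=\{\infty\}\cup(2^*\times\N)$, and call $\{u\}\times\N$ the
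\emph{column} of $u$.  All points other than $\infty$ are isolated, and
a neighbourhood of $\infty$ must contain all but finitely many points of
each column.  The \emph{weight} of a set $C$ of nodes is
$\sum_{u\in C}2^{-|u|}$.  If $\infty\in Y$, let $\mu(Y)$ be infinite.
Otherwise let $\mu(Y)$ be the weight of the set of nodes whose column
meets $Y$.  We use the model of Section~\ref{sec:small} for $(E,\mu)$.
Every nonempty set has positive measure.  Each isolated point is a
stage, and belongs to every sieve that covers it.

\begin{lemma}\label{lem:monofan}
  This model satisfies $\FANm(\Pi^0_1)$.
\end{lemma}
\begin{proof}
  Suppose $P$ forces $B=\{u\mid\forall s.\,a(u,s)=1\}$ to be a monotone
  bar.  By Lemma~\ref{lem:rep} we may assume that $a$ is represented on
  $P$.  Put $B_e=\{u\mid\forall s.\,a(e)(u,s)=1\}$ for $e\in P$.  A stage
  $Q\subseteq P$ forces $u\in B$ iff $u\in B_e$ for all $e\in Q$.

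  If $e\ne\infty$, then $B_e$ is a monotone bar in the metatheory, hence
  uniform, and $\{e\}$ forces $B$ to be uniform.  This finishes the
  proof if $\infty\notin P$.  So assume $\infty\in P$.  Put
  $H_N=\{e\in P\mid2^N\not\subseteq B_e\}$, and let $C_N$ be the set of
  nodes whose column contains infinitely many points of $H_N$.  The sets
  $C_N$ decrease with $N$.

  Fix $\delta>0$.  For each $\alpha\in2^\N$ of the metatheory there are
  $n_\alpha$, a set $Y_\alpha$ with $\mu(Y_\alpha)<\delta$, and a clopen
  neighbourhood $V_\alpha$ of $\infty$ in $P\setminus Y_\alpha$, such
  that $V_\alpha\Vdash\ol\alpha n_\alpha\in B$.  By compactness there is
  a finite set $F$ such that every point of $2^\N$ extends
  $\ol\alpha n_\alpha$ for some $\alpha\in F$.  By monotonicity,
  $\bigcap_{\alpha\in F}V_\alpha$ forces $2^N\subseteq B$ for all large
  $N$, and so is disjoint from $H_N$.  For such $N$ we have
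  $\infty\notin H_N$, and the column of every node in $C_N$ meets some
  $Y_\alpha$ with $\alpha\in F$.  Thus $C_N$ has finite weight, and each
  $u\in C_N$ has $2^{-|u|}<\delta$.

  Since $\delta$ was arbitrary, $\bigcap_NC_N=\emptyset$.  The weights of
  the $C_N$ are eventually finite, so they tend to $0$.  Given
  $\varepsilon>0$, choose $N$ such that $\infty\notin H_N$ and $C_N$ has
  weight less than $\varepsilon$.  Let $Y$ be the union of the columns
  of the nodes in $C_N$.  Then $P\setminus(Y\cup H_N)$ is a clopen
  neighbourhood of $\infty$ in $P\setminus Y$, and it forces
  $2^N\subseteq B$.  Together with the remaining singletons it
  partitions $P\setminus Y$ into stages forcing $B$ to be uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
  By Lemmas~\ref{lem:dc} and~\ref{lem:monofan} it remains to give a
  $\Pi^0_1$ bar that is not forced to be uniform.  Define a continuous
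  map $a$ on $E$ by $a(e)(u,s)=0$ iff $e=(u,s)$, and let
  $B=\{u\mid\forall s.\,a(u,s)=1\}$.  A stage forces $u\in B$ iff it
  misses the column of $u$.

  Let $\alpha$ be represented on a stage $P$.  A singleton $\{(v,s)\}$
  forces $\ol\alpha n\in B$ for $n=|v|+1$.  Suppose $\infty\in P$, and
  let $\varepsilon>0$.  Take $n$ with $2^{-n}<\varepsilon$, and remove
  the column of $u=\ol{\alpha(\infty)}n$.  The remaining points $e$ with
  $\ol{\alpha(e)}n=u$ form a clopen neighbourhood of $\infty$ that
  forces $\ol\alpha n\in B$, and we split the rest into singletons.  So
  $B$ is a bar.

  Suppose $E$ forces $B$ to be uniform.  Then there are $N$, a set $Y$
  with $\mu(Y)<1/2$, and a neighbourhood of $\infty$ in $E\setminus Y$
  forcing that every $u\in2^N$ has a prefix in $B$.  For each $u\in2^N$
  we obtain $v_u\pre u$, a set $Y_u$ with $\mu(Y_u)<2^{-N-1}$, and a
  neighbourhood of $\infty$ in $E\setminus(Y\cup Y_u)$ forcing
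  $v_u\in B$.  This neighbourhood misses the column of $v_u$, so that
  column meets $Y\cup Y_u$.  Every node of length $N$ extends some
  $v_u$, so the set of the $v_u$ has weight at least $1$.  But
  $\mu(Y\cup\bigcup_uY_u)<1$, a contradiction.
\end{proof}

\section{Closing remarks}

We have determined how far $\WKL$ reaches into the arithmetical
hierarchy of fan theorems.  With countable choice it gives the fan
theorem for $\Sigma^0_2$ bars and not for $\Pi^0_2$ bars.  Without
countable choice it does not give it even for monotone $\Pi^0_1$ bars.

The positive proof turns two properties into structure.  The first
structure is the locator, which $\WKL$ supplies for $\Pi^0_1$ sets and
which cannot be shown to exist for the bar of Section~\ref{sec:pitwo}.
The second is the table, which needs choice and cannot be shown to exist
in Section~\ref{sec:nochoice}.  So each hypothesis of
Theorem~\ref{thm:locator} beyond $\WKL$ has its own countermodel.

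We leave two questions open.  The model of Section~\ref{sec:pitwo} does
not satisfy Markov's principle, since this together with $\WLEM$ would
make arithmetical bars decidable.  We have not determined whether
$\WKL$, $\DC$ and Markov's principle together imply $\FAN(\Pi^0_2)$.  Nor
have we determined whether Theorem~\ref{thm:uct} holds, without choice,
for functions that are not assumed to lift to locators.

\end{document}
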